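\documentclass[a4paper]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\argmax}{argmax}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sig}{\Sigma_2^{\mathrm p}}
\newcommand{\fU}{\mathsf U}
\newcommand{\fF}{\mathsf F}
\newcommand{\fB}{\mathsf B}
\newcommand{\fS}{\mathsf S}
\newcommand{\fC}{\mathsf C}

\begin{document}

\title{A complexity trichotomy for robust bilevel linear optimization
  with interval uncertainty in the follower's objective}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
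  We consider bilevel linear programs in which the leader knows only an
  interval for each coefficient of the follower's objective and optimizes
  against the worst case. This problem is known to be tractable if the
  follower solves a continuous knapsack problem, and $\Sig$-hard in general.
  We determine its complexity for every minor-closed class of follower's
  constraint matrices. For any fixed number of leader's variables, it is
  solvable in polynomial time, coNP-complete, or $\Sig$-complete. Two rank
  parameters, or equivalently six explicit families of minors, decide which
  case occurs. If the number of leader's variables is unrestricted, the
  problem belongs to NP in the first case and is $\Sig$-complete in the other
  two. In particular, interval uncertainty can make a polynomially solvable
  problem $\Sig$-complete, already when the leader only chooses the value of
  a flow in a series-parallel network. We also obtain a dichotomy for bilevel
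  linear programs without uncertainty: they are tractable if the follower's
  simplex tableaux have bounded rank, and NP-complete otherwise. All results
  hold in both the optimistic and the pessimistic setting.
\end{abstract}

\section{Introduction}

In a bilevel optimization problem, a leader takes a decision, a follower
reacts by solving an optimization problem of his own, and the leader's payoff
depends on this reaction. The leader therefore has to predict the follower,
although she rarely knows his objective exactly. In the robust approach, she
specifies a set of possible objectives and prepares for the worst of them;
see~\cite{BLS} for a survey. The most basic choice for this set is a product
of intervals.

Buchheim and Henke~\cite{BH} asked in which cases such uncertainty makes a
bilevel problem significantly harder. They studied a follower who solves a
continuous knapsack problem whose capacity is set by the leader. For interval
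uncertainty they gave a polynomial-time algorithm, and for several other types
of uncertainty they proved NP-hardness. They conjectured that, for general
followers, the interval case cannot be reduced to the certain problem.
Buchheim, Henke, and Hommelsheim~\cite{BHH} confirmed this by encoding Boolean
formulas in the follower's constraints: the robust problem can be $\Sig$-hard
while the certain one is NP-equivalent. Henke~\cite{Henke} extended the
positive result to selection problems. To our knowledge, no classification was
available between these extremes.

The picture for certain bilevel linear programs is similar. They are
NP-complete~\cite{Jeroslow,Buchheim}, even with a single leader's
variable~\cite{SC,KP}, and they become tractable when the number of follower's
variables~\cite{Deng} or constraints~\cite{BRS,KP} is fixed. Recent
meta-theorems~\cite{GJOW,GOW} establish $\Sig$-completeness for many bilevel
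and robust problems at once. They start from NP-hard nominal problems,
however, and do not separate easy from hard linear followers.

We answer the question of~\cite{BH} for interval uncertainty and all
minor-closed classes of linear followers. As in network optimization, where
one restricts the graph and allows arbitrary costs and capacities, we restrict
the matroid of the follower's constraint matrix and allow all other data to be
arbitrary. Being closed under minors means that the class survives two
operations: fixing a variable, and dropping the bounds of a variable and
eliminating it. Examples are followers with a fixed number of variables or
constraints, followers with totally unimodular matrices, and flow problems on
planar or series-parallel graphs.

For a fixed number of leader's variables, exactly three cases occur. After an
elementary preprocessing, either the follower's problem splits into blocks
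whose simplex tableaux have bounded rank, and the robust problem is tractable.
Or this fails, but the nonzero entries of each tableau row lie in columns of
bounded rank, and the problem is coNP-complete. In all remaining cases it is
$\Sig$-complete. The first case extends the tractability result
of~\cite{BH}, and the classification shows that, unless $\mathrm P=\mathrm{NP}$,
no further minor-closed class is tractable.

The link between our algorithms and our reductions is a theorem on unavoidable
minors. It is proved by Ramsey arguments on matrices, in the tradition of
Ding, Oporowski, Oxley, and Vertigan~\cite{DOOV}. The closest earlier result
is due to Geelen and Nelson~\cite{GN}: a matroid with two large disjoint bases
has a large uniform minor or a minor consisting of many parallel pairs. Like
them, we pass through triangular tableaux, but we have to preserve a dense row
and to find connected minors. Our main reductions start from a subset sum
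problem of Eggermont and Woeginger~\cite{EW}, which Caprara et
al.~\cite{CCLW} used for bilevel knapsack problems with binary variables.

Section~\ref{sec:results} defines the problem and states the classification.
Section~\ref{sec:responses} describes the follower's possible responses.
Sections~\ref{sec:P} and~\ref{sec:coNP} contain the upper bounds,
Section~\ref{sec:minors} the unavoidable minors, and Section~\ref{sec:hard}
the reductions. The certain problem is treated in Section~\ref{sec:certain},
and open questions are collected in Section~\ref{sec:conclusion}.

\section{Problem and classification}\label{sec:results}

\subsection{Problem formulation}

The leader chooses $z$ in a polytope $Z\subseteq\R^p$ given by linear
inequalities. The follower's feasible set is
\[P(z):=\{x\in\R^n\colon Ax=b(z),\ l(z)\le x\le u(z)\},\]
where $A\in\Q^{m\times n}$ has rank $m$ and $b,l,u$ are rational affine maps.
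We write $[n]:=\{1,\dots,n\}$ and $E:=[n]$, and call $z\in Z$ \emph{feasible}
if $P(z)\neq\emptyset$. The follower maximizes $c^\top x$, where the leader
only knows that $c$ lies in $U=\prod_{e\in E}[c_e^-,c_e^+]$. Given $d\in\Q^n$
and a rational affine function $\delta$, the pessimistic robust problem is
\begin{equation}\tag{R}\label{R}
  \max_{z\text{ feasible}} f(z),\qquad
  f(z):=\delta(z)+\min_{c\in U}\ \min\big\{d^\top x\colon
  x\in\argmax_{x'\in P(z)}c^\top x'\big\}.
\end{equation}
In the optimistic version, the innermost minimum is replaced by a maximum.
The problem of~\cite{BH} has $m=p=1$, and the \emph{certain problem} is the
case $c^-=c^+$.

Completeness statements refer to the question whether some feasible $z$
satisfies $f(z)\ge\tau$ for a given $\tau\in\Q$. The \emph{adversary's
problem} is to decide whether $f(z)<\tau$ for a given feasible $z$.

\subsection{Tableaux and minors}

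We follow the terminology of~\cite{Oxley}. All matroids are representable
over~$\Q$, and $M(A)$ is the column matroid of $A$. The \emph{tableau} of a
basis $J\subseteq E$ is $D=A_J^{-1}A_{E\setminus J}$, with rows indexed by $J$
and columns by $E\setminus J$. Conversely, any matrix $D$ is a tableau of
$M([I\mid D])$. Its \emph{support graph} joins a row and a column whenever
their entry is nonzero. We use the following standard facts.
\begin{itemize}
\item[(F1)] A matroid is determined by which square submatrices of a tableau
  are nonsingular. In particular, rows and columns may be scaled. Two matrices
  whose support graph is the same forest differ only by scaling. Every
  submatrix of a tableau is a tableau of a minor.
\item[(F2)] \emph{Pivoting} on a nonsingular submatrix $D[X,Y]$ gives the
  tableau of $(J\setminus X)\cup Y$. Its rows $Y$ contain $D[X,Y]^{-1}$ in the
  columns $X$ and $D[X,Y]^{-1}D[X,y]$ in every other column $y$. For
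  $x\notin X$ and $y\notin Y$, its entry is
  $D[x,y]-D[x,Y]D[X,Y]^{-1}D[X,y]$.
\item[(F3)] The cocircuits are the sets $\{e\}\cup Y$, where $Y$ is the
  support of row $e$ in some tableau~$D$. Such a cocircuit has rank
  $1+\rank D[J\setminus\{e\},Y]$. The largest rank of a cocircuit cannot
  increase when taking minors.
\item[(F4)] The components of a matroid are those of the support graph of any
  tableau.
\end{itemize}
A matroid is \emph{cosimple} if it has no cocircuit with at most two elements.
Equivalently, all rows of a tableau have at least two nonzero entries and no
two of them are proportional. Repeatedly contracting an element of a cocircuit
of size at most two yields the \emph{cosimplification} $M^\circ$ of $M$. In a
network, this amounts to contracting bridges and merging arcs in series. We
define
\begin{align*}
  \rho(M)&:=\text{the largest rank of a tableau of }M,\\
  \rho^\circ(M)&:=\text{the largest value of $\rho$ on a component of }M^\circ,\\
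  \gamma^\circ(M)&:=\text{the largest rank of a cocircuit of }M^\circ,
\end{align*}
where empty maxima are zero. The rank of the tableau of $J$ is the largest
value of $|J'\setminus J|$ over all bases $J'$. By (F3), we have
$\gamma^\circ\le\rho^\circ+1$.

The classification involves six families of matroids. The \emph{uniform
matroid} $\fU_k=U_{k,2k}$ has a $k\times k$ tableau all of whose square
submatrices are nonsingular. The \emph{fan} $\fF_k$, the two \emph{books}
$\fB_k^\lambda$ with $\lambda\in\{1,2\}$, the \emph{free spike} $\fS_k$, and
the \emph{doubled cycle} $\fC_k$ have the following tableaux, shown for $k=3$:
\begin{gather*}
  \fF_3\colon\begin{pmatrix}1&1&1\\0&1&1\\0&0&1\end{pmatrix}\qquad
  \fB^\lambda_3\colon\begin{pmatrix}1&1&1&1&1&1\\1&\lambda&0&0&0&0\\
    0&0&1&\lambda&0&0\\0&0&0&0&1&\lambda\end{pmatrix}\\
  \fS_3\colon\begin{pmatrix}\beta&\alpha_1&\alpha_2&\alpha_3\\1&1&0&0\\
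    1&0&1&0\\1&0&0&1\end{pmatrix}\qquad
  \fC_3\colon\begin{pmatrix}1&1&0&0\\1&0&1&0\\1&0&0&1\end{pmatrix}
\end{gather*}
For $\fS_k$ we require $\alpha_i\ne0$ for all $i$ and
$\beta\neq\sum_{i\in S}\alpha_i$ for all $S\subseteq[k]$. Every minor of this
matrix is, up to sign, zero, one, some $\alpha_i$, or some
$\beta-\sum_{i\in S}\alpha_i$, depending only on its position. Hence the
matroid does not depend on the choice of $\alpha$ and $\beta$.

A book is the parallel connection~\cite[Section~7.1]{Oxley} of $k$ matroids of
rank two on four elements, along the element of the first row. In $\fB^2_k$,
each of them is $U_{2,4}$. In $\fB_k^1$, each has exactly one parallel pair,
which avoids the common element. Any $\lambda\notin\{0,1\}$ thus gives
$\fB_k^2$. The matroids $\fF_k$, $\fB_k^1$, and $\fC_k$ come from
series-parallel graphs.

In each family, every member is a minor of the next one. We say that a class
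\emph{contains} a family if it contains all its members.

\subsection{Main results}

For a class $\M$ of matroids, we consider the instances with $M(A)\in\M$. This
condition is treated as a promise and need not be checked.

\begin{theorem}\label{thm:main}
  Let $\M$ be minor-closed and let $p\ge1$ be fixed. Exactly one of the
  following cases occurs.
  \begin{itemize}
  \item[(a)] The parameter $\rho^\circ$ is bounded on $\M$; equivalently, $\M$
    contains none of the six families. Then \eqref{R} can be solved in
    polynomial time.
  \item[(b)] The parameter $\rho^\circ$ is unbounded, but $\gamma^\circ$ is
    bounded; equivalently, $\M$ contains the doubled cycles and none of the
    other five families. Then \eqref{R} is coNP-complete.
  \item[(c)] The parameter $\gamma^\circ$ is unbounded; equivalently, $\M$
    contains one of the families $\fU,\fF,\fB^1,\fB^2,\fS$. Then \eqref{R} is
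    $\Sig$-complete.
  \end{itemize}
  If $p$ is part of the input, \eqref{R} belongs to NP in case (a) and is
  $\Sig$-complete in cases (b) and~(c). The adversary's problem is
  polynomially solvable in case (a) and NP-complete otherwise.
\end{theorem}

All three cases occur: consider the matroids of rank at most one, the minors
of doubled cycles, and the series-parallel matroids together with their
minors. For the certain problem, we obtain

\begin{theorem}\label{thm:certain}
  Let $\M$ be minor-closed and let $p$ be part of the input. The certain
  problem can be solved in polynomial time if $\rho$ is bounded on $\M$, and
  it is NP-complete otherwise.
\end{theorem}

Since $\rho\le\min\{m,n-m\}$, bounded tableau rank covers both a fixed number
of constraints and a fixed number of variables in an inequality description.
Both theorems hold in the optimistic and in the pessimistic setting, and all
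hardness results hold already when $l$ and $u$ do not depend on $z$.

\section{Follower's responses}\label{sec:responses}

A \emph{response} to $z$ is a point of $P(z)$ that is optimal for some
$c\in U$. In interval linear programming, such points have long been studied;
see, e.g.,~\cite{Steuer}. For $\pi$ in the row space $\row(A)$, let
\[P_\pi(z):=\{x\in P(z)\colon x_e=l_e(z)\text{ if }\pi_e>c_e^+,\ \
  x_e=u_e(z)\text{ if }\pi_e<c_e^-\}.\]

\begin{lemma}\label{lem:responses}
  The set of responses to $z$ is the union of the sets $P_\pi(z)$ for
  $\pi\in\row(A)$.
\end{lemma}
\begin{proof}
  By duality, $x\in P(z)$ is optimal for $c$ if and only if there is
  $\pi\in\row(A)$ such that $x_e=l_e(z)$ whenever $\pi_e>c_e$, and
  $x_e=u_e(z)$ whenever $\pi_e<c_e$. For $c\in U$, this implies
  $x\in P_\pi(z)$. Conversely, given $x\in P_\pi(z)$, let $c_e$ be the point
  of $[c_e^-,c_e^+]$ closest to~$\pi_e$.
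\end{proof}

The next lemma allows us to consider only the pessimistic setting afterwards.

\begin{lemma}\label{lem:opt}
  Let $f^{\mathrm{pes}}_U$ and $f^{\mathrm{opt}}_U$ be the leader's objectives
  in the two settings. One can compute in polynomial time a number
  $\varepsilon_0>0$ with
  $f^{\mathrm{opt}}_U=f^{\mathrm{pes}}_{U+\varepsilon_0d}$ and
  $f^{\mathrm{pes}}_U=f^{\mathrm{opt}}_{U-\varepsilon_0d}$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:responses}, a point $x\in P(z)$ is a response under
  $U+\varepsilon d$ if and only if some $\pi\in\row(A)$ satisfies
  $\pi_e\le c_e^++\varepsilon d_e$ whenever $x_e>l_e(z)$, and
  $\pi_e\ge c_e^-+\varepsilon d_e$ whenever $x_e<u_e(z)$. These values of
  $\varepsilon$ form a closed interval $I_x$, whose finite endpoints have
  encoding length polynomial in that of $A,U,d$. Choose $\varepsilon_0$ so
  small that no such interval has a nonzero endpoint in
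  $[-\varepsilon_0,\varepsilon_0]$.

  If $x$ is optimal for $c$ and $x'$ is optimal for $c+\varepsilon_0d$, then
  $d^\top x\le d^\top x'$. This gives
  $f^{\mathrm{opt}}_U\le f^{\mathrm{pes}}_{U+\varepsilon_0d}$ and
  $f^{\mathrm{opt}}_{U-\varepsilon_0d}\le f^{\mathrm{pes}}_U$. Conversely, an
  optimistic solution $x$ for $c\in U$ is optimal for $c+\varepsilon d$ for
  all small $\varepsilon\ge0$. Hence $\varepsilon_0\in I_x$, which proves the
  first equation. Finally, $-\varepsilon_0\in I_x$ implies $0\in I_x$, which
  proves the second one.
\end{proof}

We now describe $f$ by affine functions. Let $\tilde d_e:=d_e+\eta^e$, and for
a basis $J$ let $\omega^J\in\row(A)$ agree with $\tilde d$ on $J$. By Cramer's
rule, we can compute $\eta>0$ such that, for all $J$ and $e\notin J$, the
reduced cost $\tilde d_e-\omega_e^J$ is nonzero and has the sign of the
corresponding reduced cost of $d$ whenever the latter is nonzero.

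A \emph{candidate} is a pair $(\pi,J)$ of a vector $\pi\in\row(A)$ and a basis
$J$. For $e\notin J$, set
\[x^{\pi,J}_e(z):=\begin{cases}
    u_e(z)&\text{if }\pi_e<c_e^-,\text{ or if }\pi_e\in[c_e^-,c_e^+]
      \text{ and }\tilde d_e<\omega^J_e,\\
    l_e(z)&\text{otherwise,}\end{cases}\]
and determine the coordinates in $J$ from $Ax=b(z)$. The map $x^{\pi,J}$ is
affine and has polynomial encoding length. It depends on $\pi$ only through
the signs of $\pi_e-c_e^\pm$, so we may assume that $\pi$ has polynomial
encoding length as well.

The candidate is \emph{valid} at $z$ if $x^{\pi,J}(z)\in P_\pi(z)$. This
depends only on the signs of the functions
\begin{equation}\label{eq:signs}
  x_e^{\pi,J}(z)-l_e(z),\qquad x_e^{\pi,J}(z)-u_e(z)\qquad(e\in E).
\end{equation}
If $P_\pi(z)\neq\emptyset$, an optimal basis for minimizing $\tilde d^\top x$
over this set gives a valid candidate, and that candidate also minimizes
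$d^\top x$. Therefore $z\in Z$ is feasible if and only if some candidate is
valid, and then
\begin{equation}\label{eq:f}
  f(z)=\delta(z)+\min\{d^\top x^{\pi,J}(z)\colon(\pi,J)\text{ is valid at }z\}.
\end{equation}
The function $f$ is continuous on the polytope of feasible $z$. Indeed, when
the right-hand side of a linear program changes, every optimal solution has a
new optimal solution nearby, with a Lipschitz constant depending only on the
matrix~\cite[Theorem~10.5]{Schrijver}.

The \emph{cells} of a finite set of affine functions are the maximal nonempty
sets on which all of them have constant sign. In fixed dimension, there are
polynomially many cells, and they can be enumerated in polynomial time by
adding one function at a time.

\begin{lemma}\label{lem:member}
  The adversary's problem belongs to NP, and \eqref{R} belongs to $\Sig$. On
  any class where the adversary's problem is polynomially solvable, \eqref{R}
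  belongs to NP.
\end{lemma}
\begin{proof}
  By \eqref{eq:f}, a valid candidate certifies $f(z)<\tau$. Now consider the
  constraints of $Z$ and, for all candidates, the functions \eqref{eq:signs}
  and $\delta+d^\top x^{\pi,J}-\tau$. The set of feasible $z$ with
  $f(z)\ge\tau$ is a union of their cells. Each cell inside $Z$ contains the
  barycenter of at most $p+1$ vertices of its closure, and hence a point of
  polynomial encoding length~\cite[Theorem~10.2]{Schrijver}. It suffices to
  guess this point.
\end{proof}

\begin{lemma}\label{lem:series}
  For fixed $p\ge0$, an instance of \eqref{R} can be split in polynomial time
  into polynomially many instances with matroid $M(A)^\circ$. Their feasible
  sets together form the original one, and their objectives are restrictions
  of $f$.
\end{lemma}
\begin{proof}
  If $\{e\}$ is a cocircuit, a combination of the equations reads $x_e=h(z)$
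  with $h$ affine. We substitute this and add $l_e(z)\le h(z)\le u_e(z)$ to
  the description of $Z$.

  If $\{e,e'\}$ is a cocircuit, a combination reads $x_{e'}=\lambda x_e+h(z)$
  with $\lambda\ne0$. Substituting it contracts $e'$ and turns the bounds of
  $x_{e'}$ into further bounds of $x_e$. The new coefficient
  $c_e+\lambda c_{e'}$ again ranges over an interval, independently of all
  other coefficients. Terms depending only on $z$ are irrelevant to the
  follower, and in the leader's objective they are added to~$\delta$.

  In the end, a variable may have several affine bounds. On the closure of
  each cell of their pairwise differences, one lower and one upper bound per
  variable imply the others. We intersect $Z$ with each of these closures.
\end{proof}

\section{Bounded tableau rank}\label{sec:P}

Let $p$ be fixed and assume $\rho^\circ(M(A))\le k$ for a constant $k$. By
Lemma~\ref{lem:series} and (F4), we may assume that $A$ is block diagonal and
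that all tableaux of each block have rank at most~$k$. Since $U$ is a product,
$f-\delta$ is the sum of the contributions of the blocks.

Consider one block $[I\mid D]$, with basis $J_0$ and remaining elements $N_0$.
Every basis contains at most $k$ elements of $N_0$, so all bases can be
enumerated. The difficulty is that there may be exponentially many different
sets $P_\pi(z)$. The algorithm of~\cite{BH} can be read as enumerating the
position of a single dual multiplier. We enumerate dual information on $N_0$
and primal information on $J_0$.

\begin{lemma}\label{lem:Pi}
  One can compute in polynomial time a set $\Pi$ of vectors in the row space
  of the block such that, for every $z$, each response lies in $P_\pi(z)$ for
  some $\pi\in\Pi$.
\end{lemma}
\begin{proof}
  The restriction of any $\pi$ to $N_0$ lies in $\row(D)$, which has dimension
  at most $k$. We can thus enumerate all sign vectors of
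  $(\pi_e-c_e^-,\pi_e-c_e^+)_{e\in N_0}$. Similarly, every $x\in P(z)$
  satisfies $x_{J_0}=b(z)-v$ for some $v$ in the column space of $D$. The pair
  $(v,z)$ ranges over a space of dimension at most $k+p$, so we can enumerate
  a list containing all sign vectors of
  $(x_e-l_e(z),x_e-u_e(z))_{e\in J_0}$.

  For each combination of two such sign vectors, we use linear programming to
  search for a vector $\pi'$ in the row space that has the prescribed signs on
  $N_0$ and satisfies the following for $e\in J_0$: $\pi'_e\le c_e^+$ unless
  $x_e=l_e(z)$ is prescribed, and $\pi'_e\ge c_e^-$ unless $x_e=u_e(z)$ is
  prescribed. If we find one, we add it to $\Pi$.

  Now let $x\in P_\pi(z)$. For the combination arising from $\pi$, $x$, and
  $z$, the vector $\pi$ itself is a solution. Hence some $\pi'$ was added, and
  $x\in P_{\pi'}(z)$ by construction.
\end{proof}

Consequently, \eqref{eq:f} holds for each block with a list of polynomially
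many candidates. We enumerate the cells in $\R^p$ of the constraints of $Z$
and of the functions \eqref{eq:signs} for all listed candidates. On each cell,
the valid candidates are fixed. If the cell lies in $Z$ and every block has a
valid candidate, then $f-\delta$ is a sum of minima of known affine functions
there. By continuity, the same formula holds on the closure of the cell, where
$f$ can thus be maximized by a linear program. For the adversary's problem, we
substitute $z$ and use the case $p=0$. This proves

\begin{theorem}\label{thm:P}
  If $\rho^\circ$ is bounded, the adversary's problem can be solved in
  polynomial time, and so can \eqref{R} for every fixed $p$.
\end{theorem}

\section{Bounded cocircuit rank}\label{sec:coNP}

Let $p$ again be fixed, but assume only $\gamma^\circ(M(A))\le k$. By
Lemma~\ref{lem:series}, we may assume that all cocircuits of $M(A)$ have rank
at most $k$. Now exponentially many candidates may be needed. However, each
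single coordinate has only few possibilities.

\begin{lemma}\label{lem:H}
  One can compute in polynomial time a set $H$ of affine functions that
  contains $x_e^{\pi,J}$ for all candidates $(\pi,J)$ and all $e\in E$.
\end{lemma}
\begin{proof}
  The complement of a cocircuit $C$ is a flat, so $C$ is the difference of the
  two flats $\cl(C)$ and $\cl(C)\setminus C$. Each of them is spanned by at
  most $k$ elements. Hence all cocircuits can be enumerated.

  For $e\notin J$, the coordinate is $l_e$ or $u_e$. For $e\in J$, let $C$ be
  the cocircuit of row $e$ in the tableau of $J$. The corresponding equation
  \[\textstyle x_e+\sum_{j\in C\setminus\{e\}}a_jx_j=h(z)\]
  is determined by $C$ and $e$. Thus $x_e^{\pi,J}$ is determined by $C$, $e$,
  and the choice between $l_j$ and $u_j$ for each $j\in C\setminus\{e\}$. This
  choice depends only on the signs of $\pi_j-c_j^\pm$ and
  $\omega_j^J-\tilde d_j$ for $j\in C$. The restrictions of $\pi$ and
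  $\omega^J$ to $C$ both lie in $\row(A_C)$, which has dimension at most $k$.
  So it suffices to enumerate cells in dimension at most~$2k$.
\end{proof}

\begin{theorem}\label{thm:coNP}
  If $\gamma^\circ$ is bounded and $p$ is fixed, then \eqref{R} belongs to
  coNP.
\end{theorem}
\begin{proof}
  Enumerate the cells of the constraints of $Z$ and of all functions $h-l_e$
  and $h-u_e$ with $h\in H$ and $e\in E$. By Lemma~\ref{lem:H}, each candidate
  is valid either everywhere or nowhere on a cell. In particular, we can
  determine which cells consist of feasible points by testing one point of
  each.

  Let $Q$ be such a cell. By \eqref{eq:f}, we have $f<\tau$ on $Q$ if and only
  if $Q$ and the finitely many sets
  $\{z\colon\delta(z)+d^\top x^{\pi,J}(z)\ge\tau\}$, for candidates valid on
  $Q$, have no common point. All these sets are convex. By Helly's theorem, at
  most $p+1$ valid candidates then suffice to show that the intersection is
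  empty. Listing them for each cell gives a certificate of a no instance,
  which can be checked by linear programming.
\end{proof}

\section{Unavoidable minors}\label{sec:minors}

We next show that the parameters can only be large because of the six
families.

\begin{theorem}\label{thm:minors}
  For every $k\ge2$ there is a number $K$ with the following properties.
  \begin{itemize}
  \item[(i)] Every cosimple matroid with a cocircuit of rank at least $K$ has
    one of $\fU_k$, $\fF_k$, $\fB^1_k$, $\fB^2_k$, $\fS_k$ as a minor.
  \item[(ii)] Every connected matroid $M$ with $\rho(M)\ge K$ has a
    $\fC_k$-minor or a cocircuit of rank at least $k$.
  \end{itemize}
\end{theorem}

We first find a triangular submatrix of a tableau, then a diagonal one, and
finally examine how the latter is attached to the rest. A \emph{hub} of a
submatrix is a further row of the tableau that has no zero in the columns of
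the submatrix.

\subsection{Diagonal submatrices}

\begin{lemma}\label{lem:triangular}
  For all $k,N$ there is a number $K$ such that the following holds. Let $D$
  be a tableau with $K$ linearly independent rows whose matroid has no
  $\fU_k$-minor. Then $D$, or a tableau obtained from it by pivoting, contains
  an upper triangular $N\times N$ submatrix with nonzero diagonal. If $D$ has
  a further row without zeros, this submatrix can be chosen to have a hub.
\end{lemma}
\begin{proof}
  Set $N_k:=2k$ and choose $N_{k-1},\dots,N_0=:K$ in this order, each large
  enough for the applications of Ramsey's theorem below. Let $s\le k$ be
  maximal such that there are a set $X_0$ of $N_s$ of the independent rows and
  a set $Y$ of $s$ columns for which all $s\times s$ submatrices of $D[X_0,Y]$
  are nonsingular. The value $s=0$ is always possible. If $s=k$, pivoting on
  $k$ of these rows and $Y$ leaves, in the other $k$ rows, a $k\times k$
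  matrix whose minors are ratios of maximal minors of $D[X_0,Y]$, up to sign.
  This would be a tableau of $\fU_k$, so $s<k$.

  We construct sets $X_0\supseteq X_1\supseteq\dots\supseteq X_{kN}$, each
  with more than $s$ rows. Given $X_{j-1}$, the independence of its rows
  yields a column $y_j$ such that $D[X_{j-1},y_j]$ is not in the column space
  of $D[X_{j-1},Y]$. Color each $(s+1)$-subset $X'\subseteq X_{j-1}$ according
  to whether $D[X',Y\cup\{y_j\}]$ is singular. By the maximality of $s$, there
  are no $N_{s+1}$ rows all of whose $(s+1)$-subsets are nonsingular. Ramsey's
  theorem therefore gives a set $X_j\subseteq X_{j-1}$, large enough for the
  remaining steps, all of whose $(s+1)$-subsets are singular.

  Since $D[X_j,Y]$ has rank $s$, there is $v_j\in\Q^Y$ such that
  \[\tilde y_j:=D[\,\cdot\,,y_j]-D[\,\cdot\,,Y]\,v_j\]
  vanishes on $X_j$. By the choice of $y_j$, there is a row $x_j\in X_{j-1}$
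  with $\tilde y_j(x_j)\neq0$. The rows $x_j$ are distinct and lie outside
  $X_{kN}$, and the columns $y_j$ are distinct and lie outside $Y$. For $i>j$
  we have $x_i\in X_j$. Hence the matrix $(\tilde y_j(x_i))_{i,j}$ is upper
  triangular with nonzero diagonal.

  As $s<k$, there are $N$ indices $j$ for which either all $v_j$ are zero, or
  all $v_j$ are nonzero in a common coordinate $y\in Y$. In the first case,
  the corresponding triangular matrix is a submatrix of $D$, and a further row
  without zeros is a hub. In the second case, pivot on $Y$ and any $s$ rows of
  $X_{kN}$. By (F2), the new column $y_j$ has the entry $\tilde y_j(x_i)$ in
  row $x_i$ and the entries $v_j$ in the rows $Y$. So row $y$ is a hub.
\end{proof}

Suppose that the support graph of a tableau has an induced path on $2k$
vertices. After scaling, this is a $k\times k$ submatrix with $1$ on the
diagonal and $-1$ directly above it. Its inverse is the tableau of $\fF_k$.
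Thus \emph{an induced path on $2k$ vertices gives an $\fF_k$-minor.}

\begin{lemma}\label{lem:diagonal}
  For all $k,N$ there is a number $K$ such that the following holds for every
  matroid $M$ with neither a $\fU_k$-minor nor an $\fF_k$-minor. If
  $\rho(M)\ge K$, some tableau of $M$ contains a nonsingular diagonal
  $N\times N$ submatrix. If $M$ has a cocircuit of rank greater than $K$, this
  submatrix can be chosen to have a hub.
\end{lemma}
\begin{proof}
  In the first case, we apply Lemma~\ref{lem:triangular} to a tableau of
  maximum rank. In the second case, we use (F3) and apply it to a tableau
  restricted to the support of the row that defines the cocircuit. For large
  $K$, we obtain an arbitrarily large upper triangular submatrix $T$ with
  nonzero diagonal, which has a hub in the second case. It suffices to find a
  diagonal principal submatrix of $T$ of order $N$.

  For each $t\in[k]$, color the index sets $i_1<\dots<i_t<j_1<\dots<j_t$
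  according to whether $T[\{i_1,\dots,i_t\},\{j_1,\dots,j_t\}]$ is singular.
  By Ramsey's theorem, we may pass to a principal submatrix of order
  $\max\{N,2k^2\}$ on which each of these colorings is constant. Let
  $a\in\{0,\dots,k\}$ be maximal such that the color is ``nonsingular'' for
  all $t\le a$. If $a=0$, the matrix is diagonal. If $a=k$, the first $k$ rows
  and the next $k$ columns form a tableau of $\fU_k$, which is excluded.

  Suppose that $0<a<k$. Choose index sets $X_1<Y_1<X_2<\dots<X_k<Y_k$ of size
  $a$, where $<$ compares all their elements, and consider the submatrix $T'$
  with rows $\bigcup X_i$ and columns $\bigcup Y_j$. Its block $T[X_i,Y_j]$ is
  zero for $i>j$ and nonsingular for $i\le j$. In the latter case, all indices
  in $X_1\cup X_i$ precede all indices in $Y_j\cup Y_k$, so
  $T[X_1\cup X_i,Y_j\cup Y_k]$ has rank $a$. This implies
  \[T[X_i,Y_j]=G_iH_j,\qquad G_i:=T[X_i,Y_k]\,T[X_1,Y_k]^{-1},\quad
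    H_j:=T[X_1,Y_j].\]
  Hence $T'$ is nonsingular. In the rows $Y_j$, the only nonzero blocks of its
  inverse are $H_j^{-1}G_j^{-1}$ in the columns $X_j$ and, for $j<k$,
  $-H_j^{-1}G_{j+1}^{-1}$ in the columns $X_{j+1}$.

  After pivoting on $T'$, the support graph of this submatrix thus has the
  layers $X_1,Y_1,\dots,X_k,Y_k$, with edges only between consecutive layers.
  Since the blocks are nonsingular, each vertex outside the last layer has a
  neighbor in the next one. A shortest path from $X_1$ to $Y_k$ is induced and
  has at least $2k$ vertices. This gives an $\fF_k$-minor, a contradiction.
\end{proof}

\subsection{Attaching the diagonal}

We use twice that a digraph with out-degrees at most $\Delta$ has a stable set
containing a fraction of at least $1/(2\Delta+1)$ of its vertices. This
follows by greedy coloring.

\begin{proof}[Proof of Theorem~\ref{thm:minors}(i)]
  Assume that there is no $\fU_k$-minor and no $\fF_k$-minor. By
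  Lemma~\ref{lem:diagonal}, some tableau has a nonsingular diagonal submatrix
  with a hub, with rows $x_i$ and columns $y_i$ for $i\in[16k^2]$. As the
  matroid is cosimple, each row $x_i$ has a second nonzero entry, in a column
  $y_i'$ outside this submatrix.

  Suppose first that some column $y_i'$ is nonzero in at least $4k+1$ of the
  rows $x_j$. Keep these rows, their columns $y_j$, the hub, and the column
  $y_i'$. After scaling, we obtain a matrix of the shape displayed for spikes,
  with all $\alpha_j\ne0$ but arbitrary $\beta$. Changing the sign of the hub
  if necessary, we may keep $2k+1$ indices with $\alpha_j>0$. Let $S'$ consist
  of $k+1$ of them with the largest values, and let $S$ consist of the other
  $k$.

  If $\beta\ge\sum_{j\in S'}\alpha_j$, then $\beta>\sum_{j\in S}\alpha_j$, so
  keeping only $S$ gives $\fS_k$. Otherwise, we pivot on the diagonal entries
  indexed by $S'$ and then remove their rows and columns. This replaces
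  $\beta$ by $\beta-\sum_{j\in S'}\alpha_j<0$ and changes nothing else, so we
  obtain $\fS_k$ again.

  Now suppose that there is no such column. Draw an arc from $i$ to $j\ne i$
  if the entry $(x_j,y_i')$ is nonzero. All out-degrees are below $4k$, so
  there is a stable set of $2k$ indices. For these indices, the columns $y_i'$
  are distinct. Keep the hub, the rows $x_i$, and the columns $y_i,y_i'$. The
  resulting minor is the parallel connection, along the hub element $h$, of
  the rank-two matroids on $\{h,x_i,y_i,y_i'\}$. In each of them, $h$ is
  parallel to no other element, and $x_i$ is not parallel to $y_i$. So it is
  either $U_{2,4}$ or has exactly one parallel pair, which avoids $h$. At
  least $k$ of them are of the same type, giving $\fB_k^2$ or $\fB_k^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minors}(ii)]
  Both $\fU_k$ and $\fF_k$ have a cocircuit of rank $k$, so we may assume that
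  neither is a minor. By Lemma~\ref{lem:diagonal}, the support graph of some
  tableau has an induced matching with $(2k)^{2k}$ edges. This graph is
  connected and has no induced path on $2k$ vertices. The distances from a
  fixed vertex therefore divide it into levels $0,\dots,2k-2$. As the graph is
  bipartite, every edge joins consecutive levels. For some $t\le2k-3$, at
  least $(2k)^{2k-1}$ edges of the matching join the levels $t$ and $t+1$.

  Consider any induced matching with edges $a_ib_i$, where the $a_i$ lie in a
  level $t\ge1$ and the $b_i$ in level $t+1$. Suppose that every vertex of
  level $t-1$ is adjacent to fewer than $k$ of the $a_i$. Choose a neighbor
  $a_i'$ of $a_i$ in level $t-1$, and draw an arc from $i$ to $j\neq i$ if
  $a_i'$ is adjacent to $a_j$. A stable set gives an induced matching of edges
  $a_i'a_i$ one level lower, which is smaller by a factor of at most $2k$.

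  This step cannot be repeated down to level $0$, which contains only one
  vertex. So at some stage, a vertex $v$ of level $t-1$ is adjacent to $k$ of
  the $a_i$, and it is adjacent to none of the $b_i$. If $v$ is a column,
  these $2k+1$ vertices give a tableau of $\fC_k$. If $v$ is a row, its
  cocircuit has rank at least $k+1$ by (F3).
\end{proof}

\section{Hard classes}\label{sec:hard}

In the \emph{subset sum interval problem}, we are given positive integers
$q_1,\dots,q_k$ and $R$, and an integer $0\le r\le k$. The question is whether
some integer in $[R,R+2^r-1]$ is not of the form $q(S):=\sum_{i\in S}q_i$ with
$S\subseteq[k]$. This problem is $\Sig$-complete~\cite{EW}; see
also~\cite{CCLW}. For $r=0$, it is the complement of the NP-complete subset
sum problem.

We may assume $R+2^r-1\le\bar q:=q([k])$, since otherwise the answer is yes.
Let
\[\varphi(z):=\min_{S\subseteq[k]}|z-q(S)|.\]
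The maximum of $\varphi$ on the real interval $[R,R+2^r-1]$ is at least $1$
for a yes instance and at most $\frac12$ for a no instance.

All reductions use follower's variables $y_i$ that are defined by an equation
and have bounds so wide that they never matter. Their coefficients $t_i$ are
the only uncertain data. Substituting the $y_i$ turns these independent
intervals into correlated uncertainty on the other variables. The threshold is
always $\tau=1$.

\subsection{Books, fans, and uniform matroids}\label{sec:books}

\begin{theorem}\label{thm:books}
  If a minor-closed class contains one of the families $\fB^1,\fB^2,\fF,\fU$,
  then \eqref{R} is $\Sig$-hard on it for $p=1$, and the adversary's problem
  is NP-hard.
\end{theorem}

Let $Z:=[R,R+2^r-1]$. The follower has variables $g_i,h_i\in[0,q_i/2]$ and
$y_i$ for $i\in[k]$, and a variable $s$ fixed to zero. His equations are
\[\textstyle s+\sum_i(g_i+h_i)=z,\qquad y=G\,(g_1,h_1,\dots,g_k,h_k)^\top.\]
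He maximizes $\sum_ig_i+t^\top y$ with $t\in[-2,2]^k$. The leader's objective
is $\sum_i(g_i-h_i)$. Up to signs, the tableau of the basis
$\{s,y_1,\dots,y_k\}$ consists of a row of ones on top of $G$. We choose $G$
as follows.
\begin{itemize}
\item For $\fB^1$, let $G=G_0$, whose row $i$ has ones in the columns of $g_i$
  and $h_i$ and zeros elsewhere. For $\fB^2$, replace the one in the column of
  $h_i$ by $1+\frac1{8k}$.
\item For $\fF$, let row $j$ have ones in the columns of $g_i$ and $h_i$ for
  all $i\ge j$, and zeros elsewhere. The tableau then consists of the rows
  $1,2,4,\dots,2k$ and the columns $2,\dots,2k+1$ of the tableau of
  $\fF_{2k+1}$.
\item For $\fU$, let $G=G_0+V/\Lambda$ with $V_{ij}=j^i$ and
  $\Lambda=(8k)^{(k+1)^2}$. Every minor of the tableau is an integer
  polynomial in $1/\Lambda$. Its leading coefficient is a minor of the
  Vandermonde matrix $(j^i)_{0\le i\le k,\,j\in[2k]}$, and hence positive and
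  smaller than $\Lambda$. By the rational root theorem, $1/\Lambda$ is not a
  root. So the matroid is uniform and a minor of $\fU_{2k}$.
\end{itemize}

\begin{lemma}\label{lem:dist}
  In all four cases, $f(z)=\varphi(z)$ for all $z\in Z$.
\end{lemma}
\begin{proof}
  After substituting $y$, the follower solves a continuous knapsack problem
  with unit sizes. For $\fB^1$ and $\fF$, the profits of $g_i$ and $h_i$ are
  $1+\theta_i$ and $\theta_i$, where $\theta_i=t_i$ and
  $\theta_i=t_1+\dots+t_i$, respectively. In the other two cases, the entries
  of $G$ differ from those of $G_0$ by at most $\frac1{8k}$, so the profits
  differ from those for $\fB^1$ by at most $\frac14$.

  In every scenario, the follower thus strictly prefers $g_i$ to $h_i$. Hence
  $h_i>0$ implies $g_i=q_i/2$. With the load $\ell_i:=g_i+h_i$, every response
  therefore satisfies
  \[g_i-h_i=\min\{\ell_i,\,q_i-\ell_i\}.\]
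  Rounding each load to the nearer of $0$ and $q_i$ shows
  $f(z)\ge\varphi(z)$.

  Conversely, let $|z-q(S)|=\varphi(z)$. The adversary can choose $t$ such
  that $\theta_i=2$ for $i\in S$ and $\theta_i=0$ otherwise. The follower then
  strictly prefers all items with index in $S$ to all others. If $z\ge q(S)$,
  the loads in $S$ are full and the others sum to $z-q(S)$. If $z<q(S)$, the
  other loads are zero and those in $S$ lack $q(S)-z$ in total. In both cases,
  the leader's value is at most $\varphi(z)$.
\end{proof}

This proves Theorem~\ref{thm:books}, where we take $r=0$ for the adversary's
problem. For $\fB^1$, the instance is a network with $k$ parallel branches,
each consisting of the arc $y_i$ followed by the parallel arcs $g_i$ and
$h_i$. For any fixed scenario, it is a bilevel continuous knapsack problem. We
obtain

\begin{corollary}
  Let the leader choose only the value of a flow in a series-parallel network,
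  which the follower routes at minimum cost. With interval uncertainty in the
  arc costs, the problem is $\Sig$-complete, even on instances that are
  polynomially solvable for each single scenario.
\end{corollary}

\subsection{Free spikes}

In the next two reductions, making an item attractive to the follower uses up
a budget, as in the reduction for simplicial uncertainty in~\cite{BH}. Here
the budget is enforced by a variable $w$, which the follower sets to zero if
too much is spent.

\begin{theorem}\label{thm:spikes}
  If a minor-closed class contains the free spikes, then \eqref{R} is
  $\Sig$-hard on it for $p=1$, and the adversary's problem is NP-hard.
\end{theorem}
\begin{proof}
  For $i\in[k]$, define $a_{2i-1}:=a_{2i}:=3^i$, $\sigma_{2i-1}:=q_i+1$, and
  $\sigma_{2i}:=1$. Let $W:=\sum_{i=1}^k3^i$ and $K:=\bar q+1$, and set
  $Z:=[R+k+1,\,R+2^r+k]$. The follower has variables $x\in[0,1]^{2k}$,
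  $w\in[0,1]$, $y\in\R^{2k}$, and $s,s'\ge0$, subject to
  \[s-s'+\sigma^\top x+w=z,\qquad y_j=x_j-a_jw\quad(j\in[2k]).\]
  The upper bounds of $s$ and $s'$ are large enough to admit all values of
  $z$, $x$, and $w$. The follower maximizes $Ww-\sum_jx_j+t^\top y$ with
  $t\in[0,1]^{2k}$. The leader's objective is
  \[(KW+1)(1-w)+K(W-a^\top x)+s+s'.\]

  Scale the tableau of the basis $\{s,y_1,\dots,y_{2k}\}$ such that the rows
  $y_j$ contain only zeros and ones. The row $s$ then has the entry $1$ for
  $w$, the entries $-a_j\sigma_j$ for $x_j$, and the entry $-1$ for $s'$. This
  is a tableau of $\fS_{2k+1}$, with $\beta=1$ and negative $\alpha_j$, from
  which one row has been removed.

  After substituting $y$, the follower maximizes
  $\sum_j(t_j-1)x_j+(W-a^\top t)w$ over the unit cube. He is indifferent about
  $s$ and $s'$, so pessimism gives $s+s'=|z-\sigma^\top x-w|$. We claim that
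  \[\min\{1,\varphi(z-k-1)\}\le f(z)\le\varphi(z-k-1),\]
  which proves both statements.

  For $S\subseteq[k]$, let $T_S$ contain $2i-1$ for $i\in S$ and $2i$ for
  $i\notin S$. If $t$ is the incidence vector of $T_S$, then $x=t$ and $w=1$
  are optimal for the follower, with leader's value $|z-q(S)-k-1|$. This gives
  the upper bound.

  Now consider any response, and let $T$ be the support of $x$. If $w=0$, the
  leader's value is at least $1$, since $a^\top x\le2W$. If $w>0$, optimality
  requires $a^\top t\le W$ and $t_j=1$ for all $j\in T$, so that $a(T)\le W$.
  If $a(T)<W$, the value is again at least $1$. If $a(T)=W$, the uniqueness of
  ternary expansions shows $T=T_S$ for some $S$. As $K\ge\sigma_j$, the value
  is then at least
  \[\textstyle(1-w)+\sum_{j\in T}\sigma_j(1-x_j)+|z-\sigma^\top x-w|
    \ \ge\ |z-\sigma(T)-1|\ =\ |z-q(S)-k-1|.\qedhere\]
\end{proof}

\subsection{Doubled cycles}

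\begin{theorem}\label{thm:cycles}
  If a minor-closed class contains the doubled cycles, then the adversary's
  problem is NP-hard on it, and \eqref{R} is coNP-hard for every fixed $p$. If
  $p$ is part of the input, \eqref{R} is $\Sig$-hard.
\end{theorem}
\begin{proof}
  Let $Z:=[0,1]^r$, with coordinates $j=0,\dots,r-1$, and let $W:=R+2^r-1$.
  The follower has variables $x\in[0,1]^k$, $w\in[0,1]$, $y\in\R^k$,
  $g_j\in[-1,\frac12]$, and $h_j\in[0,1]$, subject to
  \[y_i=x_i-q_iw,\qquad g_j+h_j=z_j-\tfrac14(1-w).\]
  Up to scaling, the tableau of the basis formed by all $y_i$ and $g_j$ is
  that of $\fC_{k+r}$. The follower maximizes
  $Ww-\sum_ix_i+t^\top y-\sum_j2^{j+2}h_j$ with $t\in[0,1]^k$. The leader's
  objective is
  \[\textstyle(\bar q+1)(1-w)+W-q^\top x-\sum_j2^{j+1}g_j.\]
  For given $w$, the follower chooses
  $h_j=\max\{0,\,z_j-\frac12-\frac14(1-w)\}$. What remains is to maximize
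  \begin{equation}\label{eq:cycle}
    \textstyle\sum_i(t_i-1)x_i+(W-q^\top t)\,w-\sum_j2^{j+2}h_j
  \end{equation}
  over $x$ and $w$. As $\xi$ runs through $\{0,1\}^r$, the number
  $W_\xi:=W-\sum_j2^j\xi_j$ runs through all integers in $[R,R+2^r-1]$.

  Suppose that $W_\xi$ is not a subset sum, and let $z=\xi$. Then
  $h_j=\xi_j(1+w)/4$ and $g_j\le\xi_j/2$. So the coefficient of $w$ in
  \eqref{eq:cycle} is $W_\xi-q^\top t$, and the leader's value is at least
  $(\bar q+1)(1-w)+W_\xi-q^\top x$. For $w=0$, this is at least $1$. For
  $w>0$, the support $S$ of $x$ satisfies $q(S)\le q^\top t\le W_\xi$, and
  hence $q(S)\le W_\xi-1$. Thus $f(z)\ge1$.

  Suppose that all $W_\xi$ are subset sums, and let $z\in Z$ be arbitrary. Set
  $\xi_j=1$ if $z_j>\frac12$ and $\xi_j=0$ otherwise. Choose $S$ with
  $q(S)=W_\xi$, and let $t$ be its incidence vector. As a function of $w$, the
  variable $h_j$ has slope at most $\xi_j/4$. Hence \eqref{eq:cycle} is
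  nondecreasing in $w$, and $x=t$, $w=1$ is optimal. For this response,
  $g_j=\min\{z_j,\frac12\}\ge\xi_j/2$, so $f(z)\le W_\xi-q(S)=0$.

  This proves $\Sig$-hardness. For $r=0$, the leader has no variable, and we
  obtain the other two statements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  If $\gamma^\circ$ is unbounded on $\M$, Theorem~\ref{thm:minors}(i) applied
  to the cosimplifications shows that $\M$ contains one of
  $\fU,\fF,\fB^1,\fB^2,\fS$. If $\gamma^\circ$ is bounded and $\rho^\circ$ is
  not, Theorem~\ref{thm:minors}(ii) applied to their components shows that
  $\M$ contains the doubled cycles.

  Conversely, for $k\ge3$, all six tableaux define cosimple matroids, once the
  last row is removed in the case of $\fF_k$. By (F3), the first five families
  have $\gamma^\circ\ge k-1$, and $\rho^\circ(\fC_k)=k$. Together with
  $\gamma^\circ\le\rho^\circ+1$, this proves the equivalences.

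  The upper bounds are Lemma~\ref{lem:member} and Theorems~\ref{thm:P}
  and~\ref{thm:coNP}. The lower bounds are Theorems~\ref{thm:books},
  \ref{thm:spikes}, and~\ref{thm:cycles}, where unused leader's variables are
  added as necessary. Lemma~\ref{lem:opt} transfers all statements to the
  optimistic setting, as it does not change $A$.
\end{proof}

\section{Underlying certain problem}\label{sec:certain}

It remains to classify the case $U=\{c\}$. The algorithm is the usual
enumeration of bases, and the reduction uses a penalty for fractional values
as in~\cite{Jeroslow}. Lemma~\ref{lem:diagonal} shows that these two arguments
cover all classes.

\begin{proof}[Proof of Theorem~\ref{thm:certain}]
  If $\rho$ is bounded, we can enumerate all bases. For a basis $J$, let
  $\pi^J\in\row(A)$ agree with $c$ on $J$. If the candidate $(\pi^J,J)$ is
  valid at $z$, its reduced costs show that it first maximizes $c^\top x$ and
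  then minimizes $d^\top x$ over $P(z)$, so it attains $f(z)$. For every
  feasible $z$, an optimal basis of the lexicographic program with objectives
  $c$ and $-\tilde d$ gives such a valid candidate. Validity is a system of
  linear inequalities in~$z$. Hence it suffices to solve one linear program
  per basis.

  Now let $\rho$ be unbounded. Membership in NP follows from
  Lemma~\ref{lem:member}, since $f(z)$ can be computed by two linear programs.
  The odd rows and columns of the bidiagonal tableau of $\fF_{2k}$ form a
  diagonal matrix. By Lemma~\ref{lem:diagonal}, the class therefore contains
  all matroids with an identity tableau, or all $\fU_k$.

  Given a subset sum instance with $R\le\bar q$, let $D=I\in\Q^{k\times k}$ in
  the first case, and $D=I+(j^i)_{i,j\in[k]}/\Lambda$ in the second one. As in
  Section~\ref{sec:books}, an integer $\Lambda$ of polynomial encoding length
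  makes $D$ a tableau of $\fU_k$, and we can ensure that the row sums of $D-I$
  are at most $\varepsilon:=1/(4k\bar q)$. Let
  $Z:=\{z\in[0,1]^k\colon q^\top z=R\}$. The follower minimizes $\sum_ih_i$
  subject to
  \[g+Dh=z,\qquad g\in[-1,\tfrac12]^k,\qquad h\in[0,1]^k,\]
  and the leader's objective is $\sum_i(2h_i-z_i)$.

  The choice $h_i^0:=\max\{0,z_i-\frac12\}$ is feasible, and every feasible
  $h$ satisfies $h_i\ge h_i^0-\varepsilon$. With
  $\mu(z):=\sum_i\min\{z_i,1-z_i\}$, it follows that
  \[-\mu(z)-\tfrac1{2\bar q}\le f(z)\le-\mu(z).\]
  If $R$ is a subset sum, $\mu$ vanishes at some point of $Z$. Otherwise,
  rounding any $z\in Z$ changes $q^\top z$ by at least $1$, so
  $\mu(z)\ge1/\bar q$. The threshold $\tau=-1/(2\bar q)$ separates the two
  cases. Lemma~\ref{lem:opt} again covers the optimistic setting.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have classified robust bilevel linear optimization under interval
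uncertainty for all minor-closed classes of follower's constraint matrices.
The continuous knapsack problem is tractable because its tableau has low rank.
Up to series reductions and independent blocks, this is the only source of
tractability among such classes, unless $\mathrm P=\mathrm{NP}$. Beyond it,
the rank of the cocircuits decides whether a leader with few variables faces a
coNP-complete or a $\Sig$-complete problem.

Several questions remain. Our reductions use large numbers, so it is open
which classes admit pseudopolynomial algorithms. The exponent in
Theorem~\ref{thm:P} depends on $\rho^\circ$, and we do not know whether this
is necessary. For an unrestricted number of leader's variables, we have not
separated the polynomial from the NP-complete classes within case~(a).
Finally, our model has no leader's constraints involving the follower's
variables. Such constraints can change the complexity even without
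uncertainty~\cite{KP}, and they would require a classification of their own.

\end{document}
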